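\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\lambda_n}
\newcommand{\den}{\delta_n}
\newcommand{\Wper}{W^{1,2}_{|per|}(I)}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{Chirality transitions in frustrated ferromagnetic spin chains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cicalese and Solombrino on the $\Gamma$-limit of the energy of a frustrated chain of planar spins near the helimagnet/ferromagnet transition point. All three scaling regimes follow from one exact integral formula and one uniform estimate. No other $\Gamma$-convergence result, discrete or continuous, is used.
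\end{abstract}

\section{Introduction}

Magnetic chains in which a ferromagnetic coupling of nearest neighbors competes with an antiferromagnetic coupling of next-to-nearest neighbors are among the simplest frustrated systems, and they serve as models for edge-sharing cuprates (see \cite{Diep,DK}). In the classical planar model a configuration of spins $u^i\in S^1$ has energy
\[
E(u)=-J_1\sum_i u^i\cdot u^{i+1}+\sum_i u^i\cdot u^{i+2}.
\]
For $0<J_1<4$ the ground states are helices, in which consecutive spins turn by the angle $\pm\arccos(J_1/4)$. The sign is called the \emph{chirality}. At $J_1=4$ the two helices merge into the ferromagnetic state.

The cost of a change of chirality near this point was computed in a continuum approximation in \cite{DK}, and it was derived rigorously from the lattice model by Cicalese and Solombrino \cite[Theorem 4.2]{CS}. They take $J_1=4(1-\den)$ with $\den\to0$ and a lattice of spacing $\lan\to0$ in the unit interval. The $\Gamma$-limit of the rescaled excess energy, as a functional of a chirality parameter $z$, then depends on $l=\lim_n\lan/\sqrt{2\den}$. If $l=0$ each jump of $z$ costs $8/3$, if $0<l<+\infty$ transitions are diffuse, and if $l=+\infty$ they cannot occur. We recall the statement in Theorem \ref{main} and give a simpler proof of it.

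The proof in \cite{CS} compares the energy with a discrete Modica--Mortola functional, by means of an a priori bound on the angles, a trigonometric rearrangement and a limit in two variables. For $l=0$ the lower bound is then taken from a theorem of Braides and Yip \cite{BY}, and the upper bound is obtained by truncating the optimal profile, joining it to the wells by cubic polynomials and passing to the limit in the resulting sums. The case $0<l<+\infty$ uses a density argument, and the details for $l=+\infty$ are omitted. Later work treats all values of $J_1$ \cite{SV}, spins in $S^2$ \cite{CRS,CReS} and two-dimensional lattices \cite{CFO1,CFO2}.

Our proof does not pass through a discrete Modica--Mortola functional. We write the rescaled energy of every configuration exactly as
\begin{equation}\label{intro}
\int_0^1\Big(\e_n (y')^2+\frac{p^2}{\e_n}\Big)\,dx,\qquad \e_n\to l,
\end{equation}
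with two auxiliary functions $y$ and $p$. A bound on the energy forces $y-z$ and $p-(1-y^2)$ to vanish uniformly. This settles the lower bound for $l>0$ at once. For $l=0$ one cannot replace $p$ by $1-y^2$ in \eqref{intro}, because the error is divided by $\e_n$. We therefore apply Young's inequality first, which removes $\e_n$, and replace $p$ afterwards, when uniform closeness is enough. The recovery sequences are samples of a single explicit function in each regime, so that no density or diagonal argument is needed.

Several ingredients come from earlier work. The pointwise identity behind \eqref{intro} is the one-dimensional form of a decomposition used by Cicalese, Forster and Orlando \cite{CFO2} for the $J_1$-$J_2$-$J_3$ model. Before that, Cicalese, Ruf and Solombrino \cite[Section 3.1]{CRS} had bounded the energy of a chain from both sides by sums involving the same two variables, namely $y$ in the gradient term and $|z|$ in the potential. Bounding a single summand by the whole energy is a device used in both \cite{CS} and \cite{CRS}. The use of Young's inequality, and of an optimal profile composed with a signed distance, is classical \cite{MM,M}. Our contribution is the way these are combined, which makes the intermediate discrete functional and the theorem of \cite{BY} unnecessary.

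\section{Notation and Preliminaries}

We set $I=(0,1)$, write $\|\cdot\|_q$ for the norm of $L^q(I)$, and put $t^+=\max\{t,0\}$. Functions in $W^{1,2}(I)$ are identified with their continuous representatives on $[0,1]$, and
\[
\Wper:=\{z\in W^{1,2}(I):\ |z(0)|=|z(1)|\}.
\]
A function $z\in BV(I,\{\pm1\})$ is identified with a step function. Its jump set $S(z)\subset I$ is finite and $|Dz|(I)=2\,\#S(z)$.

Functionals $F_n$ $\Gamma$-converge to $F$ in $L^1(I)$ if, for every $z$, the inequality $F(z)\le\liminf_nF_n(z_n)$ holds for all sequences $z_n\to z$, and $\limsup_nF_n(z_n)\le F(z)$ holds for at least one such sequence (see \cite{B}).

The proof uses two textbook facts (see \cite{AFP,Br}). Let $f_n\in W^{1,2}(I)$ converge to $f$ in $L^1(I)$.
\begin{itemize}
\item[(P1)] If $\sup_n\|f_n'\|_2<+\infty$, then $f\in W^{1,2}(I)$, $f_n\to f$ uniformly on $[0,1]$, and $\|f'\|_2\le\liminf_n\|f_n'\|_2$.
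\item[(P2)] If $\sup_n\|f_n'\|_1<+\infty$, then $f\in BV(I)$ and $|Df|(I)\le\liminf_n\|f_n'\|_1$.
\end{itemize}

\section{The energy model: an integral formula}

Let $\lan,\den$ be positive sequences tending to $0$. Let $N=N_n$ be the integer part of $1/\lan$ and set
\[
h_n:=\sqrt{2\den}.
\]
We always take $n$ so large that $N\ge2$ and $h_n\le1$. As in \cite{CS}, we consider spins $u^0,\dots,u^N\in S^1$ with the boundary condition $u^0\cdot u^1=u^{N-1}\cdot u^N$, and the energy
\[
H_n^{hf}(u):=\frac12\sum_{i=0}^{N-2}\lan\,\big|u^{i+2}-2(1-\den)u^{i+1}+u^i\big|^2 .
\]
Expanding the squares shows that this is $\lan(E-\min E)$, where $J_1=4(1-\den)$ and the sums in $E$ run from $0$ to $N-2$.

For $i=0,\dots,N-1$ let $\theta^i\in[-\pi,\pi)$ be the oriented angle from $u^i$ to $u^{i+1}$. The order parameter is
\[
z^i:=\sqrt{\frac2{\den}}\,\sin\frac{\theta^i}2=\frac2{h_n}\sin\frac{\theta^i}2 .
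\]
It determines $u$ up to a rotation, and it satisfies
\begin{equation}\label{trig}
\cos\theta^i=1-\tfrac12h_n^2(z^i)^2,\qquad \sin\theta^i=h_n\,g_n(z^i),\qquad g_n(s):=s\sqrt{1-\tfrac14h_n^2s^2}.
\end{equation}
Hence the numbers $z^0,\dots,z^{N-1}$ come from a spin configuration if and only if
\begin{equation}\label{adm}
-2\le h_nz^i<2\quad\text{for all }i,\qquad |z^0|=|z^{N-1}|.
\end{equation}
We identify them with the step function $z$ equal to $z^i$ on $[\lan i,\lan(i+1))$ and to $z^{N-1}$ on the remaining interval $[\lan N,1)$ (see Remark \ref{rem:last}). We call such a function \emph{admissible}, and we define $F_n:L^1(I)\to[0,+\infty]$ by
\[
F_n(z):=\frac{H_n^{hf}(u)}{\sqrt2\,\lan\den^{3/2}}\quad\text{if $z$ is admissible},\qquad F_n(z):=+\infty\quad\text{otherwise}.
\]

It is convenient to interpolate on a grid that ends exactly at $1$. We set
\[
\tau_n:=\frac1{N-1},\qquad x_i:=i\tau_n\quad(i=0,\dots,N-1),\qquad \e_n:=\frac{\tau_n}{h_n}.
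\]
Note that $\lan\le\tau_n$ and $\tau_n/\lan\to1$. Since $1-\lan(N-1)<2\lan$, both $x_i$ and the step of $z$ with index $i$ lie in $[\lan i,\lan(i+2))$. Therefore
\begin{equation}\label{grid}
\text{for every $x\in I$ there is $i$ such that}\quad z(x)=z^i\quad\text{and}\quad|x-x_i|\le2\tau_n .
\end{equation}
To an admissible $z$ we associate the numbers
\[
y^i:=g_n(z^i),\qquad p^i:=1-\frac{(z^i)^2+(z^{i+1})^2}2 ,
\]
the piecewise affine function $y$ with $y(x_i)=y^i$, and the step function $p$ equal to $p^i$ on $(x_i,x_{i+1})$. Since $g_n$ is odd, $y\in\Wper$.

\begin{proposition}\label{formula}
For every admissible $z$,
\begin{equation}\label{exact}
F_n(z)=\sum_{i=0}^{N-2}\Big(\frac{(y^{i+1}-y^i)^2}{h_n}+h_n(p^i)^2\Big)=\int_I\Big(\e_n(y')^2+\frac{p^2}{\e_n}\Big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
In the positively oriented orthonormal frame whose first vector is $u^{i+1}$, the spins $u^{i+2}$ and $u^i$ have components $(\cos\theta^{i+1},\sin\theta^{i+1})$ and $(\cos\theta^i,-\sin\theta^i)$. By \eqref{trig}, the vector $u^{i+2}-(2-h_n^2)u^{i+1}+u^i$ has components
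\[
\cos\theta^{i+1}+\cos\theta^i-2+h_n^2=h_n^2\,p^i,\qquad \sin\theta^{i+1}-\sin\theta^i=h_n(y^{i+1}-y^i).
\]
We sum their squares and divide by $2\sqrt2\,\den^{3/2}=h_n^3$ to get the first equality. The second holds because each interval $(x_i,x_{i+1})$ has length $h_n\e_n$.
\end{proof}

\section{Chirality transitions near the ferromagnetic state}

We can now state the result of \cite{CS}. From now on $y_n$ and $p_n$ are the functions associated to $z_n$, and $C$ is a constant independent of $n$, $i$ and $x$, which may change from line to line.

\begin{theorem}\label{main}
Suppose that $\lan/\sqrt{2\den}\to l\in[0,+\infty]$. Then $F_n$ $\Gamma$-converges in $L^1(I)$ to the functional $F$ which is given as follows, and equals $+\infty$ at all other $z\in L^1(I)$.
\begin{itemize}
\item[(i)] If $l=0$, then $F(z)=\frac83\,\#S(z)$ for $z\in BV(I,\{\pm1\})$.
\item[(ii)] If $0<l<+\infty$, then
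\[
F(z)=\frac1l\int_I(z^2-1)^2\,dx+l\int_I(z')^2\,dx\qquad\text{for }z\in\Wper .
\]
\item[(iii)] If $l=+\infty$, then $F(z)=0$ for constant $z$.
\end{itemize}
\end{theorem}

The only estimate we need on sequences of bounded energy is the following.

\begin{proposition}\label{close}
If $\sup_nF_n(z_n)<+\infty$, then
\[
\|y_n-z_n\|_\infty\to0\qquad\text{and}\qquad\eta_n:=\|p_n-(1-y_n^2)\|_\infty\to0 .
\]
\end{proposition}

\begin{proof}
Each summand in \eqref{exact} is at most $C$, so that
\[
|y_n^{i+1}-y_n^i|\le Ch_n^{1/2},\qquad|p_n^i|\le Ch_n^{-1/2}.
\]
By the definition of $p_n^i$, the second bound gives $|z_n^i|\le Ch_n^{-1/4}$ for all $i$. Since $1-\sqrt{1-t}\le t$ on $[0,1]$, it follows that $|y_n^i-z_n^i|\le h_n^2|z_n^i|^3\le Ch_n^{5/4}$. Together with the first bound, this shows that whenever $|x-x_i|\le2\tau_n$,
\[
|y_n(x)-z_n^i|\le Ch_n^{1/2},\qquad\text{and hence}\qquad|y_n(x)^2-(z_n^i)^2|\le Ch_n^{1/4}.
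\]
The first inequality and \eqref{grid} give $\|y_n-z_n\|_\infty\to0$. For $x\in(x_i,x_{i+1})$ we average the second inequality over the indices $i$ and $i+1$, and obtain $\eta_n\le Ch_n^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Observe that $\e_n\to l$, because $\tau_n/\lan\to1$.

\medskip
\noindent\textbf{Lower bound.} Let $z_n\to z$ in $L^1(I)$. Passing to a subsequence, we may assume that $F_n(z_n)$ is bounded and converges to the lower limit in question. By Proposition \ref{close}, $y_n\to z$ in $L^1(I)$.

\smallskip
\noindent\emph{Case (i).} By \eqref{exact} we have $\|p_n\|_2^2\le C\e_n\to0$. Since $\big||y_n|-1\big|\le|1-y_n^2|\le|p_n|+\eta_n$, we get $|z|=1$ almost everywhere. Set
\[
\Phi_n(t):=2\int_0^t(1-s^2-\eta_n)^+\,ds .
\]
These functions are odd, of class $C^1$ and $2$-Lipschitz, and $\Phi_n(1)\to\frac43$. Thus $|\Phi_n(y_n)-\Phi_n(1)z|\le2|y_n-z|$, and so $\Phi_n(y_n)\to\frac43z$ in $L^1(I)$. By the definition of $\eta_n$ we have $\Phi_n'(y_n)\le2|p_n|$. Young's inequality and \eqref{exact} now give
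\begin{equation}\label{young}
\int_I\big|(\Phi_n(y_n))'\big|\,dx\le\int_I2|p_n||y_n'|\,dx\le F_n(z_n).
\end{equation}
By (P2), $z\in BV(I,\{\pm1\})$ and $\frac83\#S(z)=\frac43|Dz|(I)\le\lim_nF_n(z_n)$.

\smallskip
\noindent\emph{Cases (ii) and (iii).} By \eqref{exact}, $\|y_n'\|_2^2\le C/\e_n$, which is bounded. By (P1), $z\in W^{1,2}(I)$, $y_n\to z$ uniformly and $\|z'\|_2\le\liminf_n\|y_n'\|_2$. In particular $z\in\Wper$, and Proposition \ref{close} shows that $p_n\to1-z^2$ uniformly. In case (ii), letting $n\to\infty$ in \eqref{exact} gives $F(z)\le\lim_nF_n(z_n)$. In case (iii) we have $\|y_n'\|_2\to0$, so $z$ is constant and $F(z)=0$.

\medskip
\noindent\textbf{Upper bound.} Let $F(z)<+\infty$. In each case we choose uniformly bounded functions $v_n\in\Wper$ and set
\[
z_n^i:=v_n(x_i),\qquad i=0,\dots,N-1 .
\]
For large $n$ we have $h_n\|v_n\|_\infty\le1$, so $z_n$ is admissible by \eqref{adm}. For $h_n|s|\le1$,
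\[
g_n'(s)=\frac{1-h_n^2s^2/2}{\sqrt{1-h_n^2s^2/4}}\in[0,1],
\]
and therefore $(y_n^{i+1}-y_n^i)^2\le(z_n^{i+1}-z_n^i)^2\le\tau_n\int_{x_i}^{x_{i+1}}(v_n')^2\,dx$. By \eqref{exact},
\begin{equation}\label{upper}
F_n(z_n)\le\int_I\Big(\e_n(v_n')^2+\frac{p_n^2}{\e_n}\Big)\,dx .
\end{equation}

\smallskip
\noindent\emph{Case (i).} Fix $r\in(0,\frac12)$ with $S(z)\subset[r,1-r]$, and define
\[
d(x):=z(x)\min\{r,\dist(x,S(z))\},\qquad v_n:=\tanh\frac d{\e_n},\qquad q_n:=1-v_n^2=\sech^2\frac d{\e_n},
\]
where $\dist(x,\emptyset)=+\infty$. The function $d$ is continuous and piecewise affine, with $|d'|\le1$ and $|d(0)|=|d(1)|=r$. Hence $v_n\in\Wper$. Outside $S(z)$ the function $d$ is nonzero and has the sign of $z$, so \eqref{grid} gives $z_n\to z$ pointwise there. As $|z_n|\le1$, the convergence holds in $L^1(I)$.

Differentiating, we find $|v_n'|\le q_n/\e_n$ and $|(\log q_n)'|\le2/\e_n$. On the interval $(x_i,x_{i+1})$, which has length $h_n\e_n$, the latter bound gives
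\[
0\le p_n=\tfrac12\big(q_n(x_i)+q_n(x_{i+1})\big)\le e^{2h_n}q_n .
\]
At each point $x$, $|d(x)|$ equals either $r$ or $|x-s|$ for some $s\in S(z)$. Thus \eqref{upper} yields
\[
F_n(z_n)\le\frac{1+e^{4h_n}}{\e_n}\int_Iq_n^2\,dx\le(1+e^{4h_n})\Big(\frac1{\e_n}\sech^4\frac r{\e_n}+\#S(z)\int_\R\sech^4t\,dt\Big).
\]
Since $\int_\R\sech^4t\,dt=\int_{-1}^1(1-s^2)\,ds=\frac43$, the right-hand side tends to $\frac83\#S(z)$.

\smallskip
\noindent\emph{Cases (ii) and (iii).} Take $v_n:=z$. By \eqref{grid} and the uniform continuity of $z$, we have $z_n\to z$ and $p_n\to1-z^2$ uniformly. In case (ii) the right-hand side of \eqref{upper} tends to $F(z)$. In case (iii) we have $z'=0$, so it is at most $C/\e_n$, which tends to $0$.
\end{proof}

\begin{remark}\label{rem:last}
In \cite{CS} the values of the order parameter on $[\lan N,1)$ are not specified. The theorem is unchanged if they are left free or set equal to $0$. Indeed, a sequence converging in $L^1(I)$ is equi-integrable, so its $L^1$ norm on $[\lan(N-1),1)$ tends to $0$. Passing from one convention to another therefore changes neither the limit of the sequence nor its energy.
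\end{remark}

\begin{remark}
For $l<+\infty$ the same estimates show that every sequence of bounded energy is precompact in $L^1(I)$. By Proposition \ref{close} it is enough to check this for $y_n$. If $l>0$, then $y_n'$ and $1-y_n^2$ are bounded in $L^2(I)$, so $y_n$ is bounded in $W^{1,2}(I)$. If $l=0$, then $|y_n|\to1$ in $L^1(I)$, whence $\Phi_n(y_n)-\frac43y_n\to0$ in $L^1(I)$. Moreover $\Phi_n(y_n)$ is bounded in $BV(I)$, by \eqref{young} and the bound $|\Phi_n|\le\frac43$. Both spaces embed compactly in $L^1(I)$.
\end{remark}

\end{document}
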